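# Universality of the BBP transition for eigenvalues and eigenvectors without independent coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the joint limit law of the edge eigenvalues and eigenvectors of a spiked sample covariance matrix, including inside the critical window of the Baik–Ben Arous–Péché (BBP) transition. The spike directions are arbitrary and the coordinates of a sample may be dependent. We assume only that quadratic forms concentrate, which holds for every isotropic log-concave law. The limit is universal. We also find the non-universal fluctuations of outliers and their eigenvectors. The main tool is a new local law for tensor powers of the resolvent, tested against arbitrary deterministic tensors.

## 1. Introduction

### 1.1 The model

Let $y=n/N$ converge in $(0,\infty)$. Let $x_1,\dots,x_N\in\mathbb R^n$ be independent and centered, with $\mathbb Ex_ix_i^T=I$. Our only further assumption on them is
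$$\|x_i^TAx_i-\operatorname{tr}A\|_{L^p}\le C_{p,\varepsilon}N^{\varepsilon}\|A\|_F\qquad\text{for all } p\geq1,\ \varepsilon>0 \text{ and deterministic }A.\tag{Q}$$
This holds for independent coordinates with bounded moments, for every isotropic log-concave law [BX], and for many nonlinear models [FMPW, MM].

Fix $r$. Let $V=(v_1,\dots,v_r)$ have deterministic orthonormal columns, and let $D=\operatorname{diag}(d_a)$ with $0\le d_a\le C$. Both may depend on $N$. Put
$$H=\frac1N\sum_{i\le N}x_ix_i^T,\qquad \Sigma=I+VDV^T,\qquad Q=\Sigma^{1/2}H\Sigma^{1/2}.$$
Let $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues of $Q$, with unit eigenvectors $\xi_j$. Since $d_a=0$ is allowed, the overlaps $\langle v_a,\xi_j\rangle$ give the components of $\xi_j$ in any finite set of deterministic directions. The transition occurs in the window $d_a-\sqrt y=O(N^{-1/3})$ [BBP].

### 1.2 Previous results

*Outside the window, with independent coordinates.* Bao, Ding, Wang and Wang [BDWW] found the joint law of outliers and their eigenvectors. Bloemendal, Knowles, Yau and Yin [BKYY] found the law of components of the other leading eigenvectors. These results require a distance of at least $N^{-1/3+\varepsilon}$ from the threshold.

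*Inside the window.* The eigenvalue law is known for Gaussian data [BBP, BV]. Bykhovskaya, Gorin and Sodin [BGS] expressed it through their Airy–Green function. Féral and Péché [FP] proved eigenvalue universality at the threshold for diagonal $\Sigma$ and independent symmetric sub-Gaussian entries. Eigenvector laws are known for additively deformed Gaussian ensembles [BW, BWZ]. To my knowledge, no eigenvector law in the window was known for non-Gaussian data, even with i.i.d. entries.

*Under (Q).* The averaged local law is due to Fan, Ma, Paquette and Wang [FMPW], and the anisotropic law to Ma and Misiakiewicz [MM]. Chen and Lyu [CL] proved the Tracy–Widom law for the top eigenvalue. They allow a general population covariance with a regular edge, which excludes critical spikes. Bao and Xu [BX] found the law of outlier eigenvalues for unconditional log-concave data with spikes along coordinate axes.

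### 1.3 Results

Set
$$\lambda_+=(1+\sqrt y)^2,\quad m_+=\frac1{y+\sqrt y},\quad \sigma=\frac{(1+\sqrt y)^{4/3}}{y^{1/6}N^{2/3}},\quad \theta_a=N\sigma\Big(\frac{d_a}{1+d_a}-\frac{\sqrt y}{1+\sqrt y}\Big).$$
Let $\mathfrak a_1>\mathfrak a_2>\cdots$ be the Airy$_1$ point process. Let $g_j$ be i.i.d. $N(0,I_r)$, independent of it. Define
$$F(\zeta)=\lim_{X\to\infty}\Big(\sum_{\mathfrak a_j>-X}\frac{g_jg_j^T}{\zeta-\mathfrak a_j}-\frac2\pi\sqrt X\,I\Big).\tag{1.1}$$
Almost surely the limit exists locally uniformly off the poles, and $F(\zeta)+\sqrt\zeta\,I\to0$ as $\zeta\to\infty$ in $\Re\zeta\ge0$. This is [BGS, Theorem 8.1, Proposition 8.3] for $r=1$, and polarization gives general $r$.

Suppose that each $\theta_a$ converges in $[-\infty,\infty]$, as is always true along subsequences. Let $\mathcal C$ be the set of indices with a finite limit, and let $r_+$ be the number with limit $+\infty$. Put
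$$A(\zeta)=F(\zeta)_{\mathcal C\mathcal C}+\operatorname{diag}(\lim\theta_a)_{a\in\mathcal C}.$$
Let $\mathfrak b_1>\mathfrak b_2>\cdots$ be the zeros of $\det A$, which are real and simple by Lemma 9. Define $h_j\in\mathbb R^{\mathcal C}$, up to sign, by $A(\mathfrak b_j)h_j=0$ and $-h_j^TA'(\mathfrak b_j)h_j=1$. If $\mathcal C=\emptyset$, put $\mathfrak b_j=\mathfrak a_j$. Define the rescaled overlaps $o_j\in\mathbb R^r$ by
$$o_j(a)=\langle v_a,\xi_j\rangle\times\begin{cases}\big(n(1+\sqrt y)\big)^{1/6},&a\in\mathcal C,\\[2pt] \sqrt N\,(d_a-\sqrt y)/\sqrt{1+d_a},&a\notin\mathcal C.\end{cases}$$

**Theorem 1 (universality of the transition).** *Assume (Q). Jointly for any finite set of $j\geq 1$,*
$$\Big(\frac{\mu_{r_++j}-\lambda_+}{\sigma},\ \pm o_{r_++j}\Big)\Longrightarrow\big(\mathfrak b_j,\ \pm(h_j,\gamma_j)\big).$$
*Here $\pm$ means modulo sign. The $\gamma_j$ are i.i.d. standard Gaussian vectors indexed by $a\notin\mathcal C$, independent of $(\mathfrak b_j,h_j)_{j\ge1}$.*

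This rests on a quantitative comparison. For $z=\lambda_++\sigma\zeta$, let
$$s_N(\zeta)=\sigma\big(\operatorname{tr}(z-H)^{-1}-nm_+\big),\qquad F_N(\zeta)=n\sigma\big(V^T(z-H)^{-1}V-m_+I\big).$$

**Theorem 2 (comparison).** *Assume (Q) and let $\varepsilon>0$ be small. Take at most $N^\varepsilon$ points with $|\zeta_l|\le N^\varepsilon$ and $|\Im\zeta_l|\ge N^{-\varepsilon}$. Let $\varphi$ be a function of $(s_N(\zeta_l),F_N(\zeta_l))_l$ whose real partial derivatives of orders $0$ to $4$ are bounded by $N^\varepsilon$. Then, with $C$ absolute and $N$ large,*
$$|\mathbb E\varphi-\mathbb E^{\rm Gauss}\varphi|\le N^{-1/6+C\varepsilon}.$$

We write $X\prec Y$, or $X=O_\prec(Y)$, if $\mathbb P(|X|>N^{\delta}Y)\le N^{-1/\delta}$ for every $\delta>0$ and large $N$. Let $\kappa_i$ be the fourth cumulant tensor of $x_i$, and let $\bar\kappa=N^{-1}\sum_i\kappa_i$. Brackets denote contraction, so that $\bar\kappa[v,v',I]=\sum_{\alpha,\beta,\gamma}\bar\kappa_{\alpha\beta\gamma\gamma}v_\alpha v'_\beta$. Put
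$$z(u)=(1+u)(1+y/u),\qquad \rho(u)=\frac{u^2-y}{u(u+y)}.$$

**Theorem 3 (outliers).** *Assume (Q) and $\mathbb E\langle x_i,v_b\rangle^4\le C$ for all $i,b$. Fix $a$ and write $d=d_a$. Suppose $\tau=d-\sqrt y\ge N^{-1/3+\varepsilon}$ and $|d_b-d|\ge c\tau$ for $b\ne a$. Let $j=\#\{b:d_b\ge d\}$ and $\psi=(N\tau)^{-1/2}$. There are random analytic functions $Y_1,\dots,Y_r$ such that, up to errors $O_\prec(N^{-\varepsilon}\psi)$,*
$$\frac{\mu_j-z(d)}{z'(d)}=(1+d)Y_a(d),\qquad \langle v_a,\xi_j\rangle^2-\rho(d)=(1+d)(\rho Y_a)'(d),$$
$$(d-d_b)\frac{\langle v_b,\xi_j\rangle}{\langle v_a,\xi_j\rangle}=\sqrt{(1+d)(1+d_b)}\;Y_b(d)\qquad(b\ne a).$$
*The vector $(Y_1(d),\dots,Y_r(d),\tau Y_a'(d))$ is asymptotically normal on the scale $\psi$. Its asymptotic mean and covariance are those of a process with*
$$\mathbb EY_b(u)=\frac{\bar\kappa[v_a,v_b,I]}{Nu},\qquad N\operatorname{Cov}\big(Y_b(u),Y_{b'}(u')\big)=\frac{uu'}{uu'-y}\,\delta_{bb'}(1+\delta_{ab})+\bar\kappa[v_a,v_b,v_a,v_{b'}].$$

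For independent coordinates, the setting of [BDWW], the mean shift is negligible. For $\tau\le N^{-\delta}$, both cumulant terms are negligible.

We do not treat a non-identity bulk covariance. Theorem 3 omits multiple outliers, and outliers whose $\theta_a$ diverges more slowly than every power of $N$. Theorem 1 allows both kinds of spike.

### 1.4 Method

We replace the samples by Gaussian ones, one at a time, as in [PY, BX, CL]. Each replacement costs about $N^{-2/3}\kappa_i[u,u,u,u]$, where $u$ is an edge eigenvector of the other samples. Condition (Q) bounds this contraction only by $N^{\varepsilon}$, and we need $o(N^{-1/3})$. Theorem 4 below gives $N^{-1+\varepsilon}$, with no structural assumption on $\kappa_i$.

To prove Theorem 4, we reveal the samples one at a time and move the spectral parameter along a characteristic. Characteristics are a known tool for local laws under Brownian flows [HL, vSW, MM]. The new point is a finite hierarchy of weighted tensor norms that closes under (Q) alone.

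## 2. A tensor local law

### 2.1 Setting and statement

All estimates are uniform over deterministic tensors and unit vectors, and over laws satisfying (Q) with given constants. "W.o.p." means with probability $1-O(N^{-C})$ for every $C$.

Let $H_k=N^{-1}\sum_{i\le k}x_ix_i^T$. We use one external result on non-Gaussian matrices.

**Averaged law** [FMPW, Theorem 2.5, Remark 2.6, Corollary 2.7]. *For $k\asymp N$, put $\lambda_{+,k}=(\sqrt{k/N}+\sqrt y)^2$. Then $|\lambda_1(H_k)-\lambda_{+,k}|\prec N^{-2/3}$. For $|\Re z-\lambda_{+,k}|\le c$ and $N^{-1+\delta}\le\Im z\le1$, the Stieltjes transform of $H_k$ differs from that of its Marchenko–Pastur law by $O_\prec(1/(N\Im z))$.*

Define
$$\beta(w)=\frac1{1-yw},\qquad E_k(w)=\frac1w+\frac kN\beta(w),\qquad R_k(w)=(E_k(w)-H_k)^{-1},$$
$$t_k(w)=-E_k'(w)=w^{-2}-\frac kN\,y\beta(w)^2.$$
The map $E_k$ inverts the Stieltjes transform $\int(z-\lambda)^{-1}$ of the Marchenko–Pastur law of $H_k$. With $\partial=\partial_w$, we have $R_0=wI$ and $\partial R_k=t_kR_k^2$.

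Fix $\varepsilon>0$ and a real $m\in[\varepsilon,m_+)$ with $t_N(m)\ge N^{-1/3+\varepsilon}$. Omitted arguments equal $m$. Then $t_k\asymp t_N+(N-k)/N$, $t_N\asymp m_+-m$, and
$$E_k-\lambda_{+,k}=\frac m\beta\Big(\frac1m-\beta\sqrt{yk/N}\Big)^2\asymp t_k^2 .\tag{2.1}$$
Put
$$L_k=Nt_k,\qquad K_k=Nt_k^3\ge N^{3\varepsilon},\qquad \Psi_k=L_k^{-1/2},\qquad S_k=R_k+t_kR_k^2 .$$

To *insert* a vector into a tensor is to contract it with one leg. To insert a matrix is to contract it with two legs. For a tensor $T$, let $[\![T]\!]$ be the largest Frobenius norm of a tensor obtained by inserting any number of identity matrices, possibly none. For a tensor $U$ with $d\geq0$ legs, put
$$\|U\|_k=\|(S_k^{1/2})^{\otimes d}U\|_F .$$
The *admissible insertions at time $k$* are the matrices
$$R_k,\qquad t_k^{p-1}\partial^pR_k\quad(p\ge1),$$
and the vectors
$$\Psi_k^{-1}t_k^p\,\partial^p(R_k(w)-w)v\big|_{w=m}\quad(p\ge0),$$
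where $v$ is a deterministic unit vector.

**Theorem 4 (tensor local law).** *Assume (Q). Let $T$ be a deterministic tensor of fixed order and let $0\le k\le N$. If $U$ is obtained from $T$ by admissible insertions at time $k$, with fixed values of $p$, then*
$$\|U\|_k\prec[\![T]\!].$$

For example, take no insertions, $k=N$ and $\varepsilon$ arbitrarily small. Unit eigenvectors $u_1,\dots,u_q$ of $H$ with eigenvalues $\lambda_++O_\prec(N^{-2/3})$ then satisfy
$$|T[u_1,\dots,u_q]|\prec n^{-q/2}[\![T]\!],$$
as columns of a Haar orthogonal matrix do. The case $q=1$ is isotropic delocalization.

By the chain rule, $\partial^pR_k=\sum_{l=1}^pc_{pl}R_k^{l+1}$, with $c_{pp}=p!\,t_k^p$ and $|c_{pl}|\le Ct_k^{2l-p}$. Inverting this triangular system gives
$$t_k^{2p-1}R_k^{p+1}\ \text{ is a bounded linear combination of admissible matrices, for }p\ge1.\tag{2.2}$$
Also, (Q) and Minkowski's inequality give, for a sample $x$ and a tensor $U$ independent of it,
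$$\|U[x]\|_F\prec\|U\|_F,\qquad \|U[x,x]-U[I]\|_F\prec\|U\|_F.\tag{2.3}$$

### 2.2 Preliminary bounds

Let $\mathbb D_k=\{|w-m|\le c_0t_k\}$, with $c_0$ small. These discs shrink as $k$ increases. Put $\delta_k(w)=N^{-1}\operatorname{tr}R_k(w)-yw$.

With $x=x_{k+1}$ and $R=R_k$, the Sherman–Morrison formula gives
$$R_{k+1}-R_k=\frac{\tilde\beta}N\tilde Rxx^T\tilde R-\frac\beta NR\tilde R,\qquad \tilde R=\Big(R^{-1}+\frac\beta N\Big)^{-1},\quad \tilde\beta=\frac1{1-x^T\tilde Rx/N}.\tag{2.4}$$
Writing $Z=(x^TRx-\operatorname{tr}R)/N$, we also have
$$\tilde\beta-\beta=\beta\tilde\beta\big(Z+\delta_k-\beta N^{-2}x^TR\tilde Rx\big).\tag{2.5}$$

**Lemma 5.** *W.o.p. the following hold for all $k$:*

- *$0<R_k\le Ct_k^{-2}$, and $\|R_k(w)R_k^{-1}\|\le2$ on $\mathbb D_k$;*
- *$\operatorname{tr}R_k\le CN$ and $\operatorname{tr}R_k^2\le CN/t_k$.*

*Moreover $\sup_{\mathbb D_k}|\delta_k|\prec(Nt_k^2)^{-1}=\Psi_kK_k^{-1/2}$.*

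*Proof.* For $k\ge cN$, (2.1) and the averaged law give $E_k-\lambda_1(H_k)\ge c't_k^2$. For smaller $k$, use $H_k\le H_{\lceil cN\rceil}$ and $E_k\ge y+\sqrt y$, with $c$ small. Since $|E_k(w)-E_k|\le Cc_0t_k^2$ on $\mathbb D_k$, the first item follows.

Suppose $t_k$ is below a small constant, so that $k\ge N/2$. Let $\phi(z)$ be the difference of the two Stieltjes transforms. It is analytic on the disc $|z-E_k|\le\ell:=c't_k^2/2$. It is also bounded there, because $\operatorname{tr}R_k\le C\,\Re\operatorname{tr}(E_k+i\ell-H_k)^{-1}\leq CN$. Hence $|\phi|\prec1/(N|\Im z|)$ on the whole boundary circle. On that circle $|(z-E_k)^2-\ell^2|=2\ell|\Im z|$. The maximum principle for $((z-E_k)^2-\ell^2)\phi$ gives $\phi\prec1/(N\ell)$ on the disc of half the radius. This bounds $\delta_k$.

Otherwise $\|R_i(w)\|\le C$ for $i\le k$ and $w\in\mathbb D_k$. By (2.4) and (2.5), as long as $\delta_i$ is small, $\delta_{i+1}-\delta_i$ is a martingale difference of size $O_\prec(N^{-3/2})$ plus $O(|\delta_i|/N)+O_\prec(N^{-2})$. Since $\delta_0=0$, Burkholder's and Gronwall's inequalities give $\delta_k\prec N^{-1}$.

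Uniformity in $w$ follows from a grid argument. The trace bounds follow from the bound on $\delta_k$ and Cauchy's estimate for $\partial\delta_k$. ∎

Terms formed from $R_k$ and $x_{k+1}$ are implicitly multiplied by the indicator of the first item of Lemma 5 at time $k$. This event depends only on $x_1,\dots,x_k$. All terms that we integrate then have polynomially bounded moments. So $\prec$ bounds on them give moment bounds and survive conditional expectation.

### 2.3 One step of the flow

Fix a time $i$ and drop it from the notation. Let $x=x_{i+1}$ and let $\mathbb E_x$ integrate over $x$ only. Put
$$f_p=N^{-1/2}t^{2p}R^{p+1}x\qquad(p\ge0).$$
Call the vectors $f_p$ *small*, with size $\operatorname{sz}=L^{-1/2}$. Call $f_0$ and $f_p/t$ $(p\ge1)$ *large*, with size $\operatorname{sz}=K^{-1/2}$. Every small vector is a bounded multiple of a large one.

Any such vectors $e=Bx$ and $e'$ satisfy the following, for some $p\ge1$:
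$$\|S^{-1/2}e\|\prec1,\qquad \|S^{-1/2}B\|\le C\operatorname{sz}(e),\qquad \mathbb E_x\,ee'^T=O\big(\operatorname{sz}(e)\operatorname{sz}(e')\big)\,t^{2p-1}R^{p+1}.\tag{2.6}$$
Indeed, $S\ge R$ gives $\|S^{-1/2}f_0\|^2\prec N^{-1}\operatorname{tr}R\leq C$. For $p\ge1$, $S\ge tR^2$ gives $\|S^{-1/2}f_p\|^2\prec N^{-1}t^3\operatorname{tr}R^2\le Ct^2$. The second bound follows from $S\ge tR^2$ and $\|t^2R\|\le C$. The third is a direct computation, and its $O(\cdot)$ is a deterministic scalar.

Now expand $\tilde R=\sum_p(-\beta/N)^pR^{p+1}$ in (2.4). The ratio of this series is $O(1/(Nt^2))=O(\Psi)$. After finitely many terms the remainder is smaller than any prescribed power of $N$, and we omit it. By (2.5) and Lemma 5, $\tilde\beta-\beta\prec\Psi$. Therefore
$$R_{i+1}-R_i=\beta(1-\mathbb E_x)f_0f_0^T+\Psi\,{\sum}'\gamma\,f_pf_q^T.\tag{2.7}$$
Here $\sum'$ is a finite sum in which some products are replaced by their $\mathbb E_x$-averages, and $\gamma$ denotes scalars that are $O_\prec(1)$.

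Identity (2.7) holds on $\mathbb D_i$ with analytic $\gamma$, if we keep $t=t_i(m)$ fixed in the definition of $f_p$. Also
$$t\,\partial f_p=(p+1)\frac{t_i(w)}{t}f_{p+1}.$$
Apply $t^{p-1}\partial^p$ to (2.7) at $w=m$, using Cauchy's estimate and $\Psi/t=K^{-1/2}$. If all derivatives in the main term fall on $\beta$, the coefficient of $f_0f_0^T$ is $t^{p-1}\beta^{(p)}=O(1)$. Otherwise some $f_q$ with $q\ge1$ appears and absorbs the factor $t^{-1}$. So $R_{i+1}-R_i$ and each $t^{p-1}\partial^p(R_{i+1}-R_i)$, $p\geq1$, have the form
$$(1-\mathbb E_x)\sum c\;ef^T+K^{-1/2}{\sum}'\gamma\,ff'^T.\tag{M}$$
Here $e$ is large, $f$ and $f'$ are small, the $c$ are bounded constants, and transposes are allowed.

Suppose in addition that
$$\|R_iv\|^2\prec t_i^{-1}.\tag{2.8}$$
Then $\langle f_q,v\rangle\prec\Psi$. So each $\Psi^{-1}t^p\partial^p(R_{i+1}-R_i)v$ has the form
$$(1-\mathbb E_x)\sum\gamma f+L^{-1/2}{\sum}'\gamma f,\qquad f\text{ small}.\tag{V}$$
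In (M) and (V), we call the first sum the *main part* and the second the *error part*.

### 2.4 Proof of Theorem 4

We may assume that $T$ is real and $[\![T]\!]=1$. We run the argument twice. The first run allows only matrix insertions and does not use (V). Its conclusion for $T=v$ gives (2.8). The second run allows all insertions.

Fix the order of $T$. Let $\alpha_j$ be the infimum of all $\alpha\ge0$ such that $\|U\|_k\prec N^\alpha$, uniformly in $k$ and $T$, for every fixed pattern of at most $j$ insertions. Crude bounds from Lemma 5 show that $\alpha_j$ is finite. The sequence $\alpha_j$ is nondecreasing and eventually constant. Put $\Lambda_j=N^{\alpha_j}$ and $\Lambda_{-1}=0$.

**Step 1: inserting sample vectors.** Let $U$ have $l$ admissible insertions at time $i$. Insert further large or small vectors, each built from $x_{i+1}$ or from an independent copy of it. Call the result $U'$. For any one or two of these vectors, $e$ and $e'$, we have
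$$\|U'\|_i\prec\Lambda_l,\qquad \|U'\|_i\prec\operatorname{sz}(e)\Lambda_l,\qquad \|U'\|_i\prec\operatorname{sz}(e)\operatorname{sz}(e')\Lambda_{l+1}.\tag{2.9}$$
To see this, insert the selected vectors first and apply (2.3) and (2.6). If $e$ and $e'$ come from the same sample, their mean contributes one more admissible insertion, by (2.2). This accounts for $\Lambda_{l+1}$. Each remaining vector costs $O_\prec(1)$, by Cauchy–Schwarz and the first bound in (2.6).

**Step 2: increments.** Fix $k$ and a pattern with $j$ insertions. For $i\le k$, define $U_i$ by replacing $R_k$ with $R_i$ in every insertion, keeping the prefactors $t_k^{p-1}$ and $\Psi_k^{-1}t_k^p$. Since $t_i\ge t_k$, these insertions are bounded multiples of admissible ones at time $i$.

Let $\Phi_i=\|U_i\|_i^2$. Since $R_0=wI$, we have $\Phi_0\le C$.

The quantity $\Phi_i$ consists of two copies of $T$, each with $j$ insertions. Their remaining legs are joined by *weights* $S_i=R_i+\partial R_i$. Expand $\Phi_{i+1}-\Phi_i$ multilinearly in the increments of the insertions and weights. Each increment has the form (M) or (V). Write each average $\mathbb E_x$ as an integral over a fresh copy of $x$.

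Up to coefficients $O_\prec(1)$, the increments act as follows.

- An incremented insertion removes one admissible insertion from its copy of $T$ and puts in at least one small vector.
- An incremented weight puts a large vector into one copy and a small vector into the other.

Apply Cauchy–Schwarz across the unchanged weights, and then (2.9) to each copy. This gives the following bounds, with $K=K_i$ and $L=L_i$.

| Factors incremented | Vectors selected in (2.9) | Bound |
|---|---|---|
| One weight only, main part | both | $(KL)^{-1/2}\Lambda_j^2$ |
| One insertion only, main part | the small one | $L^{-1/2}\Lambda_{j-1}\Lambda_j$ |
| One weight or matrix insertion only, error part | both small vectors | $K^{-1/2}L^{-1}\Lambda_j^2$ |
| One vector insertion only, error part | the small one | $L^{-1}\Lambda_{j-1}\Lambda_j$ |
| At least two insertions, any weights | a small vector from each of two insertions | $L^{-1}\Lambda_{j-1}\Lambda_j$ |
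| One insertion, at least one weight | its small vector, and both vectors of one weight | $K^{-1/2}L^{-1}\Lambda_j^2$ |
| No insertion, at least two weights | all four vectors of two weights | $(KL)^{-1}\Lambda_{j+1}^2$ |

In the fifth row, if both insertions lie in one copy, that copy has $l\le j-2$ and contributes $L^{-1}\Lambda_{j-1}$. If they lie in different copies, each copy contributes $L^{-1/2}\Lambda_{j-1}$.

**Step 3: closing the hierarchy.** The first two rows are martingale differences. Since $L_i\ge c(N-i)$, we have $\sum_{i<N}L_i^{-1}\le C\log N$. Apply Burkholder's inequality to these two rows and sum the others directly. We obtain
$$\Phi_k\prec1+\Lambda_{j-1}\Lambda_j+N^{-\varepsilon}\Lambda_{j+1}^2 .$$
By monotonicity this also covers patterns with fewer than $j$ insertions. Hence, with $\alpha_{-1}=-\infty$,
$$2\alpha_j\le\max\{0,\ \alpha_{j-1}+\alpha_j,\ 2\alpha_{j+1}-\varepsilon\}.$$
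Let $\alpha=\max_j\alpha_j$, and take the least $j$ with $\alpha_j=\alpha$. If $\alpha>0$, all three terms on the right are less than $2\alpha$, a contradiction. So $\alpha=0$. ∎

## 3. Proof of Theorem 2

Let $x$ be one sample and $g$ a standard Gaussian vector. Put
$$T_j=\mathbb E(xx^T-I)^{\otimes j}-\mathbb E(gg^T-I)^{\otimes j}.$$
Then $T_1=0$, and $T_2=\kappa$ is the symmetric fourth cumulant tensor of $x$.

**Lemma 6.** *We have $[\![\kappa]\!]\prec n$ and $[\![T_3]\!]\prec n^2$. Inserting one or two deterministic unit vectors into $\kappa$ gives a tensor with $[\![\cdot]\!]\prec\sqrt n$. Inserting three or four gives $[\![\cdot]\!]\prec1$.*

*Proof.* By (Q) and Cauchy–Schwarz, $|\kappa[A,B]|\prec\|A\|_F\|B\|_F$. Thus $\kappa$ has norm $O_\prec(1)$ as an operator on $n\times n$ matrices. With symmetry and $\|I\|_F=\sqrt n$, this gives all claims on $\kappa$.

Let $W=xx^T-I$, $\chi=\operatorname{tr}W\prec\sqrt n$ and $\nu=n-1+\chi$. For an independent copy $W'$, (Q) gives $\langle W,W'\rangle\prec\|W'\|_F\prec n$. For any real scalar $\phi(x)$ we have
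$$\|\mathbb E\,\phi W^{\otimes j}\|_F^2=\mathbb E\,\phi\phi'\langle W,W'\rangle^j.$$
So each tensor factor $W$, $\chi$ or $I$ costs at most $\sqrt n$ in the Frobenius norm of an expectation.

A partial trace of $W^{\otimes3}$ is a product of factors $W^l$ and $\operatorname{tr}W^l$, of total degree three. The cases are as follows, where $X$ denotes $W$ or $\chi$.

- Three factors $X$ give $n^{3/2}$.
- $W^2\otimes X$ gives $n^2$, because $W^2=(\nu-1)W+\nu I$.
- $(\operatorname{tr}W^2)X$ gives $n^2$, because $\operatorname{tr}W^2$ is a constant plus $O_\prec(n^{3/2})$, and $\mathbb EX=0$.
- In $W^3=(\nu^2-\nu+1)W+(\nu^2-\nu)I$, both coefficients are constants plus $O_\prec(n^{3/2})$. The constant parts cancel against the Gaussian term, leaving $n^2$.
- $\operatorname{tr}W^3=\nu^3-(n-1)$ is affine in $\chi$ up to $O_\prec(n^2)$. The affine part cancels against the Gaussian term. ∎

Replace the samples by Gaussian vectors one at a time. Relabel so that the sample being replaced is the last one. It suffices to show that each replacement changes $\mathbb E\varphi$ by at most $N^{-7/6+C\varepsilon}$.

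In this section $X\lesssim Y$ means $X\prec N^{C\varepsilon}Y$. Choose $m$ with $t_N=N^{-1/3+\varepsilon}$, and let $t,E,R,S$ be the quantities at time $N-1$. Thus $t^3$ and $1/N$ agree up to a factor $N^{C\varepsilon}$. Let $G=(z-H_{N-1})^{-1}$, where $z$ corresponds to any $\zeta_l$ or $\bar\zeta_l$. Put $\eta_v=t^{-1}(G-m)v$.

**Lemma 7.** *Every full contraction of a deterministic tensor $T$ of order at most six with factors $G$, $tG^2$ and $\eta_v$ is $\lesssim[\![T]\!]$. The factors may have different $z$ and $v$. Moreover $\|G\|_F\lesssim t^{-2}$, $\|Gv\|\lesssim t^{-1/2}$ and $N^{-1}\operatorname{tr}G-ym\lesssim t$.*

*Proof.* We have $|E-z|\le Ct^2$ and $G=\Omega R$, where $\Omega=I+(E-z)G$ commutes with $R$ and $\|\Omega\|\lesssim1$. The last three bounds follow from this, Lemma 5 and (2.8). Next,
$$G=R+(E-z)R^2+(E-z)^2\Omega R^3,$$
$$tG^2=tR^2+t(E-z)(\Omega+\Omega^2)R^3,$$
$$\eta_v=t^{-1}(R-m)v+t^{-1}(E-z)\Omega R^2v.$$
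In each line, all terms but the last are bounded multiples of admissible insertions. Insert those first and apply Theorem 4. Then insert the last terms by Cauchy–Schwarz, using
$$\|S^{-1}t^3R^3\|_F\le t^2\|R\|_F\lesssim1,\qquad \|S^{-1/2}tR^2v\|\le t^{1/2}\|Rv\|\prec1.\qquad∎$$

Adding the last sample $x$ changes each argument of $\varphi$ by
$$\frac{x^TBx}{1-x^TB_0x},\qquad B_0=\frac GN,\qquad B=\frac\sigma NG^2\ \text{ or }\ B=y\sigma(Gv)(Gv')^T.$$
By Lemma 7, $\|B\|_F$, $|\operatorname{tr}B|$ and $\|B_0\|_F$ are all $\lesssim t$. Also $1-\operatorname{tr}B_0$ is w.o.p. bounded away from zero.

Expand $\varphi$ to third order in the centered quadratic forms $x^TBx-\operatorname{tr}B$ and $x^TB_0x-\operatorname{tr}B_0$. The remainder is $\lesssim t^4$. The coefficients depend only on the other samples and are $\lesssim1$. A monomial containing only matrices of type $B_0$ has a coefficient $\lesssim t$, since that coefficient contains a factor $\operatorname{tr}B$.

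Take the difference of the expectations over $x$ and $g$. A monomial of degree $j$ becomes a contraction of $T_j$ with its $j$ matrices, so only $j=2,3$ contribute.

Write $Gv=t\eta_v+mv$, and call the second summand *bare*. In terms of the factors in Lemma 7, $B_0$ carries a prefactor $\lesssim t^3$. A piece of $B$ with $q$ bare vectors carries a prefactor $\lesssim t^{4-q}$. Including the Taylor coefficient, a term of degree $j$ with $q$ bare vectors has prefactor $\lesssim t^{3j+1-q}$. We now use Lemmas 6 and 7, with $n\lesssim t^{-3}$.

- For $j=2$ and $q=0$, the term is $\lesssim t^7n\lesssim t^4$.
- For $j=2$ and $q\in\{1,2\}$, it is $\lesssim t^5\sqrt n\lesssim t^{7/2}$.
- For $j=2$ and $q\geq3$, both matrices are of type $B$, and the term is $\lesssim t^{8-q}\le t^4$.
- For $j=3$ and $q=0$, it is $\lesssim t^{10}n^2\lesssim t^4$.
- For $j=3$ and $q\ge1$, one of the three pieces has Frobenius norm $\lesssim t^{3/2}$ and the others have norm $\lesssim t$. Hölder's inequality and (Q) give $t^{7/2}$.

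There are at most $N^{C\varepsilon}$ terms, and exceptional events contribute negligibly. So each replacement costs at most $N^{-7/6+C\varepsilon}$. ∎

## 4. Proof of Theorem 1

Let $s(\zeta)$ be the scalar version of (1.1), with $g_jg_j^T$ replaced by $1$. It differs from $F_{11}$ by a series with conditional variance $2\sum_j|\zeta-\mathfrak a_j|^{-2}<\infty$. So $s$ exists, and $s(iY)+\sqrt{iY}\to0$ in probability as $Y\to\infty$. Put $\mathfrak a^N_j=(\lambda_j(H)-\lambda_+)/\sigma$. The use of Herglotz functions below follows [AW, BGS].

**Lemma 8.** *Under (Q), $(s_N,F_N)\Rightarrow(s,F)$ in finite-dimensional distributions on the upper half-plane. Also $\max(\mathfrak a_1^N,0)$ is tight.*

*Proof.* By Theorem 2, it suffices to prove the first claim for Gaussian data.

*A bound at $\zeta=iY$.* We use a loop equation, as in [BMP]. Fix $Y\geq1$. Let $\eta=\sigma Y$, $z=\lambda_++i\eta$, $G=(z-H)^{-1}$ and $\mathsf m=n^{-1}\operatorname{tr}G$. Put
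$$P=yz\mathsf m^2-(z+y-1)\mathsf m+1=yz(\mathsf m-m_1)(\mathsf m-m_2).$$
The roots satisfy $n\sigma(m_{1,2}-m_+)\to\mp\sqrt{iY}$. With $P'=\partial P/\partial\mathsf m$, Gaussian integration by parts in $\mathbb E[\bar P\operatorname{tr}HG]$ gives
$$-n\,\mathbb E|P|^2=\frac1N\mathbb E\big[\bar P\operatorname{tr}HG^2\big]+\frac2{Nn}\mathbb E\big[\overline{P'}\operatorname{tr}HG\bar G^2\big].$$
Let $\delta=|\mathsf m-m_1|$. Since $\Im\mathsf m<0<\Im m_2\asymp\sqrt\eta$, we have $|\mathsf m-m_2|\asymp\delta+\sqrt\eta$. This quantity also bounds $|\Im\mathsf m|$ and $|P'|$ up to a constant.

Now use $\operatorname{tr}|G|^2=n|\Im\mathsf m|/\eta$ and $\|G\|\le1/\eta$. Also $\|H\|\le C$ outside an exponentially small event. Cauchy–Schwarz gives
$$\mathbb E\,\delta^2(\delta+\sqrt\eta)^2\le C(N\eta)^{-2}\,\mathbb E(\delta+\sqrt\eta)^2 .$$
The two factors on the left increase with $\delta$, so they are positively correlated. Thus $\mathbb E\delta^2\le C(N\eta)^{-2}$, and
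$$\limsup_N\mathbb E|s_N(iY)+\sqrt{iY}|^2\le CY^{-2}.\tag{4.1}$$
Taking imaginary parts gives
$$\limsup_N\mathbb E\sum_j|iY-\mathfrak a_j^N|^{-2}\le CY^{-1/2}.\tag{4.2}$$

*Convergence.* The eigenvectors $u_j$ of $H$ are Haar distributed and independent of its eigenvalues. Given the eigenvalues, $F_N(iY)-s_N(iY)I$ has second moment at most $C\sum_j|iY-\mathfrak a_j^N|^{-2}$. So $F_N(iY)+\sqrt{iY}\,I\to0$ in probability, as $N\to\infty$ and then $Y\to\infty$.

With $g_j^N=\sqrt n\,V^Tu_j$,
$$F_N(\zeta)-F_N(iY)=\sum_j\frac{(iY-\zeta)\,g_j^N(g_j^N)^T}{(\zeta-\mathfrak a_j^N)(iY-\mathfrak a_j^N)}.$$
Any finite set of pairs $(\mathfrak a_j^N,g_j^N)$ converges in law to $(\mathfrak a_j,g_j)$, by the Airy$_1$ limit for real Wishart matrices [So]. By (4.2) at height $X$, the terms with $\mathfrak a_j^N<-X$ vanish as $N\to\infty$ and then $X\to\infty$. So the display converges in law to $F(\zeta)-F(iY)$. The same holds jointly for $s_N$ and for several $\zeta$. Letting $Y\to\infty$ proves the first claim.

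*Tightness.* Return to general data. Fix $X>0$ and a small $\varepsilon$, and put $\eta=N^{-\varepsilon}$. Define
$$\mathcal X=-\eta\sum_{0\le l\le N^{3\varepsilon/2}}\Im s_N(X+l\eta+i\eta).$$
W.o.p. $\mathfrak a_1^N\le N^{\varepsilon/2}$, and then $\mathfrak a_1^N\ge X$ implies $\mathcal X\ge1/2$. If instead $\mathfrak a_1^N\le X-1$, then $\mathcal X\le CN^{-\varepsilon/2}|s_N(X+i)|$, which tends to zero in probability. Apply Theorem 2, with $2\varepsilon$, to a smooth cutoff of $\mathcal X$. This gives
$$\limsup_N\mathbb P(\mathfrak a_1^N\ge X)\le\mathbb P(\mathfrak a_1\ge X-1).\qquad∎$$

Let $B$ be the block of $F$ with rows in $\mathcal C$ and columns outside $\mathcal C$.

**Lemma 9.** *Let $\mathcal C\neq\emptyset$. Almost surely $\det A$ has a simple pole at each $\mathfrak a_i$. Its zeros are real and simple, and they form a sequence decreasing to $-\infty$. The vectors $\gamma_j=-B(\mathfrak b_j)^Th_j$ are i.i.d. standard Gaussian and independent of $A$.*

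*Proof.* Let $q=|\mathcal C|$ and split $g_i=(g_i',g_i'')$ according to $\mathcal C$. The residue of $A$ at $\mathfrak a_i$ has rank one, so the pole of $\det A$ is at most simple. With all other variables fixed, the residue of $\det A$ is a polynomial in $g'_i,\dots,g'_{i+q-1}$. Its top-degree part is a nonzero multiple of $\det(g'_i,\dots,g'_{i+q-1})^2$. So it is almost surely nonzero.

The Gaussian claim follows from the claim on zeros. Put $e_j(i)=\langle g_i',h_j\rangle/(\mathfrak b_j-\mathfrak a_i)$. Then $\sum_ie_j(i)^2=1$. For $j\ne l$,
$$\sum_ie_j(i)e_l(i)=-h_j^T\,\frac{A(\mathfrak b_j)-A(\mathfrak b_l)}{\mathfrak b_j-\mathfrak b_l}\,h_l=0 .$$
Finally $\gamma_j=-\sum_ie_j(i)g_i''$, and the $g_i''$ are independent of $(\mathfrak a_i,g_i')_i$.

We prove the claim on zeros by induction on $q$. A real meromorphic function with negative imaginary part in the upper half-plane has real simple zeros, which interlace with its poles. This settles $q=1$. Adding one index multiplies $\det A$ by a Schur complement, which is again such a function. At each old zero, its residue is the square of a coordinate of $\gamma_j$, so it is nonzero. The old zeros therefore cancel, and the new zeros are those of the Schur complement. They are bounded above because $F(\zeta)+\sqrt\zeta\, I\to0$. ∎

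**Conclusion of the proof.** The functions $-s_N$ and $-F_N$ are Herglotz functions, so convergence on a countable dense set implies locally uniform convergence. By Lemma 8 and Skorokhod's theorem, every subsequence has a further subsequence along which we may assume, almost surely,
$$(s_N,F_N)\to(s,F)\ \text{ locally uniformly off }\mathbb R,\qquad \sup_N\mathfrak a_1^N<\infty .$$
The rest of the argument is deterministic. We use the standard fact that convergence of Herglotz functions implies vague convergence of their spectral measures.

Let $\Gamma=zV^T(z-H)^{-1}V$ and $\Delta=D(I+D)^{-1}$. Since $\Sigma^{-1}=I-V\Delta V^T$,
$$z(I+D)^{1/2}V^T(z-Q)^{-1}V(I+D)^{1/2}=(\Gamma^{-1}-\Delta)^{-1},\tag{4.3}$$
$$\det(z-Q)=\det\Sigma\,\det(z-H)\,\det\Gamma\,\det(\Gamma^{-1}-\Delta).\tag{4.4}$$
For real $z>\lambda_1(H)$, Sylvester's law of inertia gives
$$\#\{j:\mu_j>z\}=\#\{\text{positive eigenvalues of }\Delta-\Gamma^{-1}\}.\tag{4.5}$$

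We have $\Gamma=z(m_++F_N/(n\sigma))$ and $\lambda_+m_+^2=1/y$. Therefore
$$M_N:=N\sigma(\Delta-\Gamma^{-1})=F_N+\operatorname{diag}(\theta_a)+o(1)=\begin{pmatrix}A&B\\B^T&F^\circ+\Theta\end{pmatrix}+o(1).$$
Here $F^\circ$ is the noncritical block of $F$ and $\Theta=\operatorname{diag}(\theta_a)_{a\notin\mathcal C}$, so $\Theta^{-1}\to0$.

*Eigenvalues.* Let $\mathfrak b_j^N=(\mu_j-\lambda_+)/\sigma$. The logarithmic derivative of (4.4) in $\zeta$ gives
$$\sum_j\frac1{\zeta-\mathfrak b_j^N}-n\sigma m_+\longrightarrow s(\zeta)+\partial_\zeta\log\det A(\zeta).$$
By Lemma 9, the limit has poles exactly at the $\mathfrak b_j$, each with residue one. Hence $\sum\delta_{\mathfrak b_j^N}\to\sum\delta_{\mathfrak b_j}$ vaguely.

To identify the labels, take a real $\zeta>\max(\mathfrak b_1,1+\sup_N\mathfrak a_1^N)$ with $A(\zeta)<0$. By Vitali's theorem, $F_N(\zeta)\to F(\zeta)$. A Schur complement shows that $M_N(\zeta)$ eventually has exactly $r_+$ positive eigenvalues. By (4.5), $\mathfrak b^N_{r_++j}\to\mathfrak b_j$.

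*Eigenvectors.* Let $J_N=-(I\oplus\Theta)M_N^{-1}(I\oplus\Theta)+0\oplus\Theta$. By (4.3), $J_N$ is a real constant matrix plus $\sum_j\tilde o_j\tilde o_j^T/(\zeta-\mathfrak b_j^N)$, where
$$\tilde o_j=\Big(\frac{\mu_j}{N\sigma^2}\Big)^{1/2}(I\oplus\Theta)(I+D)^{1/2}V^T\xi_j .$$
When $\mu_j-\lambda_+\to0$, each coordinate of $\tilde o_j$ is $1+o(1)$ times that of $o_j$. Block inversion gives
$$J_N\longrightarrow\begin{pmatrix}-A^{-1}&A^{-1}B\\B^TA^{-1}&F^\circ-B^TA^{-1}B\end{pmatrix}.$$
The residue of $-A^{-1}$ at $\mathfrak b_j$ is $h_jh_j^T$. So the limit has residue $(h_j,\gamma_j)(h_j,\gamma_j)^T$ there. If $\mathcal C=\emptyset$, the limit is $F$ and $\gamma_j=g_j$.

A small interval around $\mathfrak b_j$ eventually contains only $\mathfrak b^N_{r_++j}$. Vague convergence therefore gives $\pm o_{r_++j}\to\pm(h_j,\gamma_j)$. ∎

## 5. Proof of Theorem 3

Take $m=1/(d+y)$ and use $u=1/w-y$ as a coordinate on $\mathbb D_N$. Then $E_N(w)=z(u)$ and $\beta w=1/u$. Also $t_N\asymp\tau$ and $\Psi_N\asymp\psi$. Define
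$$\mathbf Y(u)=\frac{V^TR_N(w)V-wI}{\beta w^2},\qquad Y_b=\mathbf Y_{ab}.$$
Since $\Psi_i^{-2}\asymp N\tau+N-i$, we have $\sum_{i<k}\Psi_i^p\le C\Psi_k^{p-2}$ for $p>2$.

By (2.7) and (2.8), an increment of $v^TR_iv'$ is a martingale difference of size $O_\prec(\Psi_i^2)$ plus $O_\prec(\Psi_i^3)$. Hence
$$v^T(R_k(w)-w)v'\prec\Psi_k\quad\text{on }\mathbb D_k.\tag{5.1}$$

**The expansions.** We have $\Gamma=\frac{1+u}u(I+\mathbf Y/u)$. So (4.3) becomes
$$V^T(z-Q)^{-1}V\,dz=\rho(u)\big(u-D-\hat{\mathbf Y}(u)\big)^{-1}du,$$
where
$$\hat{\mathbf Y}=(I+D)^{1/2}\mathbf Y(I+D)^{1/2}+O_\prec(\psi^2)$$
is analytic and $O_\prec(\psi)$ on a disc of radius $\asymp\tau\gg\psi$.

By Rouché's theorem, $\det(u-D-\hat{\mathbf Y})$ has exactly one zero $\hat u$ within $c'\tau$ of $d$. By (4.4) and (4.5), $z(\hat u)=\mu_j$. The Schur complement at the index $a$ is $u-d-\hat{\mathbf Y}_{aa}(u)+O_\prec(\psi^2/\tau)$. Its zero and the residue of its inverse give
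$$\hat u=d+\hat{\mathbf Y}_{aa}(d)+O_\prec(\psi^2/\tau),\qquad \langle v_a,\xi_j\rangle^2=\rho(\hat u)\big(1+\hat{\mathbf Y}_{aa}'(d)+O_\prec(\psi^2/\tau^2)\big).$$
The vector $V^T\xi_j$ spans the kernel of $\hat u-D-\hat{\mathbf Y}(\hat u)$. Row $b$ of this equation gives the ratio of overlaps, with error $O_\prec(\psi^2/\tau)$. Since $\rho(d)\asymp z'(d)\asymp\tau$ and $\psi/\tau\le N^{-\varepsilon}$, the three expansions follow.

**The mean.** Keep one more term in (2.4), using (2.5) and $\delta_i\prec\Psi_iK_i^{-1/2}$. Dropping the index $i$ on the right, we get
$$v^T(R_{i+1}-R_i)v'=\frac\beta N(1-\mathbb E_x)(x^TRv)(x^TRv')+\frac{\beta^2}NZ\,(x^TRv)(x^TRv')+O_\prec(K^{-1/2}\Psi^3).\tag{5.2}$$
This holds on $\mathbb D_i$. The second term is $O_\prec(\Psi^3)$, so its centered parts sum to $O_\prec(\psi^2)$. Its conditional mean is
$$\beta^2N^{-2}\big(2v^TR^3v'+\kappa_{i+1}[Rv,Rv',R]\big).$$

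Here $v^TR^3v'\prec t^{-3}$. At $w=m$, write $Rv=mv+(R-m)v$. Theorem 4 and Lemma 6 give
$$\kappa[Rv,Rv',R]=m^2\kappa[v,v',R]+O_\prec(\Psi\sqrt n+\Psi^2n).$$
Split the matrix $\kappa[v,v']$ into a traceless part and a multiple of $I$. The traceless part has $[\![\cdot]\!]\prec1$. Apply Theorem 4 to it, and Lemma 5 to the other part. This gives
$$\kappa[v,v',R]=m\,\kappa[v,v',I]+O_\prec\big(1+\sqrt n/(Nt^2)\big).$$
All these errors are $O_\prec(t^{-3})$, and $N^{-2}t^{-3}=K^{-1/2}\Psi^3$. The estimates also hold after applying $t\partial$ at $w=m$. For the contractions this is because derivatives are admissible in Theorem 4, and elsewhere it follows from Cauchy's estimate.

Sum over $i$ and divide by $\beta w^2$. Up to errors $O_\prec(N^{-\varepsilon}\psi)$ in the value and in $\tau$ times the derivative at $u=d$,
$$Y_b(u)=\frac{\bar\kappa[v_a,v_b,I]}{Nu}+\frac1{Nw^2}\sum_{i<N}(1-\mathbb E_x)\big(x_{i+1}^TR_i(w)v_a\big)\big(x_{i+1}^TR_i(w)v_b\big).\tag{5.3}$$

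**The covariance.** The conditional covariance of two summands in (5.3), at the same time $i$ and at $w$ and $w'$, consists of two Gaussian pairings and one cumulant term. The resolvent identity and (5.1) give, for $w,w'$ in the disc of half the radius of $\mathbb D_N$,
$$\frac{v^TR_i(w)R_i(w')v'}{ww'}=\frac{\langle v,v'\rangle+O_\prec(K_i^{-1/2})}{1-\frac iN\frac y{uu'}} .$$
Summing the pairings produces the factor
$$\int_0^1\Big(1-\frac{\lambda y}{uu'}\Big)^{-2}d\lambda=\frac{uu'}{uu'-y}.$$

In the cumulant term, Theorem 4 and Lemma 6 let us replace each $R_iv$ by $mv$, and each $t_i\partial R_iv$ by $t_iv$. The error is
$$O_\prec(\Psi_i+\Psi_i^2\sqrt n+\Psi_i^4n)=O_\prec(N^{-1/6}).$$

So the martingale in (5.3), together with $\tau$ times its derivative, has the stated predictable covariance up to $O_\prec(N^{-c}\psi^2)$ for some $c>0$. After division by $\psi$, its increments are $O_\prec(\psi)$, and the stated covariance is bounded by the fourth-moment assumption. The martingale central limit theorem, applied along subsequences on which this covariance converges, completes the proof. ∎
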